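# Exponentially accurate semiclassical approximation of the thermal Wigner function down to zero temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wigner function of the canonical ensemble can be approximated by classical trajectories in a double phase space. So far this has been done at leading order, without an error estimate, and with an empirical treatment of caustics. We select the trajectories by their action, show that the selected ones never meet a caustic, and construct corrections of every order along them. For confining analytic Hamiltonians with a single nondegenerate global minimum, any number of degrees of freedom and arbitrary momentum dependence, we prove that $N$ corrections leave an error $O(\hbar^{N+3/2})$, and that optimal truncation leaves an exponentially small error. Both bounds are uniform from the classical regime down to zero temperature. We also obtain a specific heat that is uniformly accurate and vanishes at zero temperature. Two solvable systems show that the error bounds are sharp, and that the earlier prescriptions for caustics and for the specific heat can fail.

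## 1 Introduction

A classical system at temperature $T$ is described by the Boltzmann weight $e^{-\beta H(x)}$, with $\beta=1/k_BT$, and its quantum counterpart by the operator $e^{-\beta\hat H}$. The Wigner function places both on the same phase space. Their difference is governed by the *thermal time* $\theta=\hbar\beta$. For small $\theta$ it is given by the expansion of Wigner and Kirkwood [3], which Wu, Nguyen, Claeys and Polkovnikov have recently extended to general stationary ensembles [4]. The terms of that expansion grow as powers of $\beta$, so it does not reach the ground state.

Ozorio de Almeida, Ingold and Brodier [2] proposed to cover all temperatures by continuing the semiclassical Weyl propagator to imaginary time (see also [5]). Gil de Oliveira and Ozorio de Almeida [1] turned this proposal into an initial value method for general Hamiltonians and found good numerical values for the mean energy. Their work leaves three difficulties. The approximation is of leading order, with an unknown error. Trajectories that cross a caustic are discarded by a rule that the authors describe as ad hoc. Finally, the specific heat is much less accurate than the energy.

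Related questions have been studied elsewhere. Imaginary time caustics of the position density matrix in one dimension are treated in [6], and the Weyl symbol of Schrödinger semigroups is estimated in [7]. Menikoff and Sjöstrand constructed WKB solutions of heat equations for all positive times, with errors smaller than any power of the small parameter [8]. Exponential accuracy is known for *individual eigenstates* at the bottom of an analytic well [9, 10]. We borrow from this literature the use of factorial bounds on nested complex domains [11] and of cutoffs adapted to the truncation order [12].

Here we obtain exponential accuracy for the whole thermal state, uniformly in temperature. To our knowledge, no such estimate was available. The main step is to bound the $k$th correction by $(Bk)^k$, with a constant $B$ that does not depend on the thermal time. The spectral gap then prevents the remaining error from accumulating.

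Section 2 fixes the class of Hamiltonians, and section 3 defines the approximation and states the results. Sections 4 to 7 contain the proofs, treating in turn the trajectories, the corrections, the error and the specific heat. Sections 8 and 9 examine two solvable systems.

## 2 The Weyl-Wigner representation and the Bloch equation

Let $x=(p,q)\in\mathbb R^{2d}$, let $\mathbf J$ be the standard symplectic matrix, and let $H(x)$ be the Weyl symbol of $\hat H$. We denote the symbol of $e^{-\beta\hat H}$ by $U_\theta$, so that the thermal Wigner function is $W_\theta=U_\theta/\int U_\theta\,dx$. The Bloch equation is

$$\partial_\theta U_\theta+\mathcal HU_\theta=0,\qquad U_0=1, \tag{1}$$

where $\mathcal H$ represents the map $\hat f\mapsto(\hat H\hat f+\hat f\hat H)/2\hbar$. In terms of the double Hamiltonian

$$h(x,y)=\tfrac12\left[H\left(x+\tfrac i2\mathbf Jy\right)+H\left(x-\tfrac i2\mathbf Jy\right)\right] \tag{2}$$

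and the Fourier transform $\tilde f$, the Groenewold product rule gives

$$\hbar\mathcal Hf(x)=\int\frac{d\xi}{(2\pi)^{2d}}\,h(x,i\hbar\xi)\,\tilde f(\xi)\,e^{i\xi\cdot x}. \tag{3}$$

Put $m=1+H$ and $\langle x\rangle=(1+|x|^2)^{1/2}$. We take $H$ real and independent of $\hbar$, up to an irrelevant additive constant, and assume the following.

- **(H1)** $H(x)>0$ for $x\ne0$, and $H=\sum_j\omega_j(p_j^2+q_j^2)/2+O(|x|^3)$ with all $\omega_j>0$.
- **(H2)** $H$ extends holomorphically to a strip, with $|H(x+z)|\le Cm(x)$ for real $x$ and complex $|z|\le\rho_0$.
- **(H3)** For some $\nu,\nu'>0$, $m(x)\ge c\langle x\rangle^{\nu'}$ and $m(x)\le C\langle x-x'\rangle^\nu m(x')$.

By symplectic invariance, (H1) only requires a unique nondegenerate global minimum. Higher wells, saddles and chaotic motion are allowed. For a polynomial, (H2) and the second part of (H3) follow from $|\partial^\alpha H|\le Cm$. In particular, the Kerr and Nelson systems of [1] are included.

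We use two standard facts, valid for small $\hbar$.

- **(F1)** $\hat H$ is self-adjoint with discrete spectrum $E_0\le E_1\le\dots$. For each monomial $\hat x^\alpha$ there is an $l$ such that $\hat x^\alpha(1+\hat H)^{-l}$ has operator norm $O(1)$ and Hilbert–Schmidt norm $O(\hbar^{-d/2})$. This follows from the symbol calculus of the resolvent [13, Chs. 7–9].
- **(F2)** $E_0=\hbar(e_0+o(1))$ and $E_1-E_0=\hbar(\min_j\omega_j+o(1))$, where $e_0=\sum_j\omega_j/2$. This is the harmonic approximation [13, Ch. 14], [14].

The operator $\mathcal H$ is self-adjoint on $L^2(\mathbb R^{2d})$, with eigenvalues $(E_i+E_j)/2\hbar$. Its lowest eigenfunction is the Wigner function $W_g$ of the ground state.

Throughout, $\gamma=\min_j\omega_j/4$ and $\tau=\tanh\theta$. We fix an arbitrary upper temperature $T_0$, so that $T\le T_0$ implies $\tau\ge c\hbar$. The positive constants $B,C,c$ may change from line to line. They never depend on $\hbar$, on $\theta$, or on the truncation order $N$, unless written $C_N$. We write $f\asymp f'$ when $f/f'$ lies between two such constants.

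## 3 The canonical ensemble in phase space

### 3.1 Trajectories and corrections

From each midpoint $X$ we launch a trajectory and accumulate its Euclidean action:

$$\dot x=\partial_yh,\quad \dot y=-\partial_xh,\quad (x,y)(0)=(X,0),\qquad S=\int_0^\theta y\cdot\dot x\,ds-\theta H(X). \tag{4}$$

These are the trajectories of [1, 2], with the time parameter doubled. As long as $X\mapsto x$ is invertible, $S$ is a function of the centre $x$, with $y=\nabla S$ and

$$\partial_\theta S=-h(x,\nabla S)=-H(X). \tag{5}$$

Let $v=\partial_yh(x,\nabla S)$, and let $D=\partial_\theta+v\cdot\nabla$ be the derivative along trajectories. We define

$$b=\left(\det\frac{\partial x}{\partial X}\right)^{-1/2}\prod_j\cosh\frac{\omega_j\theta}2,\qquad \lambda_0=\sum_j\frac{\omega_j}2\tanh\frac{\omega_j\theta}2 . \tag{6}$$

Liouville's formula gives $D\ln b=\lambda_0-\frac12\nabla\cdot v$. At the origin $v=0$, $b=1$ and $\frac12\nabla\cdot v=\lambda_0$.

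To go beyond leading order, write $h=\sum_\alpha h_\alpha(x)y^\alpha$, so that formally $\hbar\mathcal H=\sum_lP_l$ with $P_l=\sum_{|\alpha|=l}h_\alpha(\hbar\partial)^\alpha$. Set

$$e^{-S/\hbar}P_l\,e^{S/\hbar}=\sum_{j=0}^l\hbar^jP_{l,j},\qquad L_j=\sum_{l\ge j}P_{l,j}. \tag{7}$$

Summing the Taylor series of $h$, we find that $L_jf$ is the coefficient of $\hbar^j$ in

$$\sum_\alpha\frac{\hbar^{|\alpha|}}{\alpha!}\,\partial_y^\alpha h(x,\nabla S)\;\partial_z^\alpha\Big[e^{[S(x+z)-S(x)-z\cdot\nabla S(x)]/\hbar}f(x+z)\Big]_{z=0}. \tag{8}$$

Only $|\alpha|\le2j$ contributes, and $L_j$ is a differential operator of order at most $j$. We have $L_0=h(x,\nabla S)$ and $L_1=v\cdot\nabla+\frac12\nabla\cdot v$. The latter uses $\sum_i\partial_{x_i}\partial_{y_i}h=0$, which follows from the antisymmetry of $\mathbf J$. With upper indices for $y$ derivatives and lower ones for $x$ derivatives,

$$L_2f=\tfrac12h^{ij}f_{ij}+h^{ijk}\left(\tfrac12S_{ij}f_k+\tfrac16S_{ijk}f\right)+\tfrac18h^{ijkl}S_{ij}S_{kl}f. \tag{9}$$

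Now insert $e^{S/\hbar}\,b\sum_k\hbar^ka_k\,\exp(-\int_0^\theta\sum_k\hbar^k\lambda_k\,ds)$ into (1), with $a_0=1$. Writing $M_jf=b^{-1}L_{j+1}(bf)$, we obtain for $k\ge1$

$$Da_k=\sum_{j=1}^k(\lambda_j-M_j)\,a_{k-j},\qquad a_k(x,0)=0,\qquad \lambda_k(\theta)=\sum_{j=1}^k(M_ja_{k-j})(0,\theta). \tag{10}$$

The last equation is our choice of $\lambda_k$. It enforces $a_k(0,\theta)=0$, and thereby moves all secular growth into a factor that cancels on normalization.

### 3.2 The approximation and its accuracy

Fix a small $\varepsilon>0$, independent of $\hbar$ and $T$. The *action rule* is: **discard a trajectory the first time that $|S|$ reaches $\varepsilon$.** Let $\mathcal D_\theta$ be the set of centres of the trajectories that survive until time $\theta$. With $a^{(N)}=\sum_{k\le N}\hbar^ka_k$, define

$$W_\theta^{(N)}(x)\propto e^{S/\hbar}\,b\,a^{(N)}\quad\text{on }\mathcal D_\theta, \tag{11}$$

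equal to zero elsewhere and normalized to unit integral. The corresponding averages are integrals over the surviving midpoints,

$$\langle O\rangle_N=\frac{\int dX\,(\det\partial x/\partial X)^{1/2}\,e^{S/\hbar}a^{(N)}\,O(x)}{\int dX\,(\det\partial x/\partial X)^{1/2}\,e^{S/\hbar}a^{(N)}} . \tag{12}$$

For $N=0$ this is the formula of [1], with a different selection of trajectories. The determinant has the power $-1/2$ in (11) and $+1/2$ in (12). The pointwise formula printed in section 6 of [1] omits this change of Jacobian.

No root search is needed in (12). The derivatives of $S$ up to order $2N+2$, of $\ln b$ up to order $2N$, and of $a_k$ up to order $2(N-k)$ obey a closed system of ordinary differential equations along each trajectory, obtained by differentiating their evolution equations. The $\lambda_k$ are computed once, on the trajectory $X=0$.

**Theorem 1.** *Assume (H1)–(H3), and let $\varepsilon$ be sufficiently small.*

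*(i) For every $\theta\ge0$, the surviving trajectories have met no caustic, and $X\mapsto x$ is one-to-one on them.*

*(ii) For any $T_0$ and $l\ge0$ there are constants $B,C,\hbar_0$ such that*

$$\int dx\,\langle x\rangle^l\,\big|W_\theta-W_\theta^{(N)}\big|\le C\,\hbar^{1/2}\,\big[B(N+1)\hbar\big]^{N+1} \tag{13}$$

*for all $\hbar<\hbar_0$, all $0<T\le T_0$, and all $N\ge0$ with $N+1\le1/(eB\hbar)$. For the largest such $N$, the error is $O(e^{-1/(eB\hbar)})$.*

The bound applies at once to the average of any observable with a polynomially bounded symbol, and to all marginal distributions.

The specific heat $\mathcal C=k_B\beta^2(\langle\hat H^2\rangle-\langle\hat H\rangle^2)$ needs separate treatment, because $\beta^2$ amplifies any error in the variance. We instead differentiate the weight in the mean energy with respect to $\beta$, as in the mixed estimators of path integral simulations. This gives

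$$\mathcal C^{(N)}=k_B\beta^2\Big[\langle H\mathcal E_N\rangle_N-\langle H\rangle_N\langle\mathcal E_N\rangle_N\Big],\qquad \mathcal E_N=H(X)-\hbar\,\partial_\theta\ln\big(b\,a^{(N)}\big), \tag{14}$$

where $\partial_\theta=D-v\cdot\nabla$ is taken at fixed centre.

**Theorem 2.** *Under the same assumptions, for each fixed $N$, small $\hbar$ and all $0<T\le T_0$,*

$$|\mathcal C^{(N)}-\mathcal C|\le C_Nk_B\,\hbar^{N+3/2},\qquad |\mathcal C^{(N)}|\le C_Nk_B\,(1+\theta)^2e^{-\gamma\theta/2}.$$

## 4 Double Phase Space

At high temperature, a large region of phase space matters, but only for a short time. At low temperature, only a neighbourhood of the minimum matters, but for an unlimited time. Accordingly, we use two kinds of *cells*. Each is a family of shrinking complex balls $|x-x_0|\le R(\theta)$:

- the *central cell* has $x_0=0$, $0\le\theta<\infty$ and $R=r(1+e^{-\theta})$;
- a *short cell* has any real $x_0$, $0\le\theta\le\kappa/m(x_0)$ and $R=r[2-\theta m(x_0)/\kappa]$.

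The *depth* of a point in a cell is $R(\theta)-|x-x_0|$.

**Lemma 1.** *Given $g>0$, one can choose $r$ and then $\kappa$ so small that (4) defines on every cell an action $S$, holomorphic in $x$ and real for real $x$. These actions agree on overlaps and have the following properties, uniformly over the cells.*

*(a) $|\nabla S|\le g$, and $b$ and $1/b$ are bounded.*

*(b) A trajectory followed backwards stays in its cell. Its depth increases at a rate of at least $m(x_0)$ in a short cell, and at least $c|x|$ in the central cell. In the central cell $|x(s)|$ is nondecreasing in $s$, and $|x(s)|\le Ce^{-\gamma(\theta-s)}|x(\theta)|$.*

*(c) For real $x$, $-S\asymp\tau H(x)$. Along a real trajectory, $H(x(s))\le CH(x(\theta))$ for $s\le\theta$.*

*Proof.* We begin with the central cell. Let $\Omega$ be the diagonal matrix with entries $\omega_j/2$, each repeated for $p_j$ and $q_j$. In the variables $\xi_\pm=x\mp y/2$, equations (4) read $\dot\xi_\pm=\pm\Omega\xi_\pm+f_\pm(\xi)$, with $f_\pm=O(|\xi|^2)$. A trajectory with $y(0)=0$ solves

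$$\begin{aligned}\xi_+(s)&=e^{-\Omega(\theta-s)}\xi_+(\theta)-\int_s^\theta e^{-\Omega(s'-s)}f_+\,ds',\\ \xi_-(s)&=e^{-\Omega s}\xi_+(0)+\int_0^se^{-\Omega(s-s')}f_-\,ds'.\end{aligned} \tag{15}$$

We eliminate $\xi_+(\theta)$ through the end condition $\xi_+(\theta)+\xi_-(\theta)=2x$, in which it has the invertible coefficient $1+e^{-2\Omega\theta}$.

Since $\Omega\ge2\gamma$, the resulting linear operations on $x$ and $f_\pm$ are bounded independently of $\theta$. This holds both in the supremum norm and in the norm $\sup_se^{\gamma(\theta-s)}|\xi(s)|$. For $|x|\le3r$ and small $r$, (15) is therefore a contraction on a ball of radius $Cr$. Its unique small solution is holomorphic in $x$ and satisfies $|\xi(s)|\le Ce^{-\gamma(\theta-s)}|x|$. By uniqueness, its restriction to a shorter interval is again the small solution. The map $x\mapsto X$ obtained in this way inverts the flow, so the Jacobian is nonzero and (5) holds.

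The solution differs from that of the linearized problem by $O(|x|^2)$. For $\theta\le1$, the formula $y(\theta)=-\int_0^\theta\partial_xh\,ds$ supplies a further factor $\theta$. As $h$ is even in $y$, we obtain

$$\nabla S=-2\tanh(\Omega\theta)\,x+O(\tau|x|^2),\qquad v=\Omega\tanh(\Omega\theta)\,x+O(\tau|x|^2). \tag{16}$$

Thus $|\nabla S|\le g$ and $d|x|/d\theta\ge c\tau|x|$. Going backwards, the depth increases at the rate $re^{-\theta}+d|x|/d\theta\ge c|x|$, which proves (b). Since $S(0,\theta)=0$, (c) follows from (16) and (b). Finally, $D\ln b=O(|x|)$, whose integral along a trajectory is bounded by (b).

In a short cell, the derivatives of $h$ are $O(m(x_0))$ by (H2). For the allowed times the flow is thus $O(\kappa)$-close to the identity in $C^1$, and $X\mapsto x$ is invertible. We get $y=O(\kappa)$, $\ln b=O(\kappa)$ and $v=O(\kappa m(x_0))$. The radius shrinks at the rate $rm(x_0)/\kappa$, so (a) and (b) hold for small $\kappa$. Uniqueness gives agreement on overlaps.

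It remains to prove (c) in a short cell. For real $x$ we have $|\nabla S|\le C\kappa\min(1,|x|)$, where (16) is used near the origin. Also $H\ge c\,m\min(1,|x|^2)$. Hence

$$H(X)=h(x,\nabla S)=H(x)+O(m|\nabla S|^2)=H(x)[1+O(\kappa^2)].$$

This proves the second claim of (c), and integrating (5) at fixed $x$ proves the first. ∎

Consider now the real region $G=\{(x,\theta):\tau H(x)\le\varepsilon_0\}$, with $\varepsilon_0$ small. If $\theta\le\kappa/2$, a point of $G$ satisfies $\theta m(x)\le\kappa$ and is the centre of a short cell. If $\theta>\kappa/2$, it satisfies $|x|\le r/4$. Every point of $G$ therefore has depth at least $3r/4$ in a cell with $m(x_0)\asymp m(x)$.

*Proof of Theorem 1(i).* Every trajectory starts inside $G$, and it stays on the graph $y=\nabla S$ while it remains there. To leave $G$ it must reach $\tau H=\varepsilon_0$, where $|S|\ge c\varepsilon_0$. If $\varepsilon<c\varepsilon_0$, it has been discarded by then. On the graph, the centre determines the trajectory, and the Jacobian is nonzero. ∎

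Conversely, by Lemma 1(c), a trajectory arriving at a point with $\tau H\le\varepsilon_1$ has $|S|\le C\varepsilon_1$ throughout. For small $\varepsilon_1$ we therefore have, at every $\theta$,

$$\Sigma_\theta:=\{\tau H\le\varepsilon_1\}\subset\mathcal D_\theta\subset\{\tau H\le\varepsilon_0\}.$$

## 5 Quantum Corrections

We first bound the operators in (7).

**Lemma 2.** *Let $g$ be small, depending only on $d$ and $\rho_0$. If $f$ is holomorphic on a ball of centre $x$ and radius $\rho$ contained in a cell, then*

$$|P_{l,j}f(x)|\le Cm(x_0)\,2^{-l}\,j!\,(g\rho)^{-j}\sup|f|. \tag{17}$$

*Proof.* The case $l=0$ is immediate. For $l\ge1$, replace $\hbar$ in (7) by a complex number $\zeta$ with $|\zeta|=g\rho/l$. On the ball, $|e^{[S-S(x)]/\zeta}|\le e^l$. Cauchy's inequalities for $h_\alpha$ and for $\partial^\alpha$ then give

$$\Big|\sum_j\zeta^jP_{l,j}f(x)\Big|\le Cm(x_0)\,(eC_1g)^l\sup|f|,$$

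where $C_1$ depends only on $d$ and $\rho_0$. Extracting the coefficient of $\zeta^j$ costs a factor $(l/g\rho)^j\le e^lj!\,(g\rho)^{-j}$. It suffices to take $e^2C_1g\le1/2$. ∎

Summing over $l$ and using Lemma 1(a), we obtain for $j\ge1$

$$|M_jf(x)|\le m(x_0)\,C^jj!\,\rho^{-j-1}\sup|f|. \tag{18}$$

This loses one derivative too many for a bound of the type $k^k$. We recover it from the integration along the trajectory. Let $\|f\|_\delta$ be the supremum of $|f|$ over the points of a cell, *at all times*, whose depth is at least $\delta$.

**Lemma 3.** *There is a constant $B$ such that, in every cell and for all $k\ge1$ and $0<\delta\le r/2$,*

$$\|a_k\|_\delta\le(Bk/\delta)^k,\qquad \sup_\theta|\lambda_k|\le(Bk/\delta)^k. \tag{19}$$

*Proof.* Let $\mathcal IF(x,\theta)$ be the integral of $F$ along the trajectory that arrives at $(x,\theta)$. Put $M_j^0f=M_jf-(M_jf)(0,\theta)$ in the central cell, and $M_j^0=M_j$ in a short cell. We claim that

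$$\|\mathcal IM_j^0f\|_\delta\le C^jj!\,(\delta-\delta')^{-j}\,\|f\|_{\delta'},\qquad 0\le\delta'<\delta\le r/2 . \tag{20}$$

In a short cell, let $\delta(s)\ge\delta$ be the depth at time $s$, and apply (18) with $\rho=\delta(s)-\delta'$. By Lemma 1(b),

$$m(x_0)\int\frac{ds}{(\delta(s)-\delta')^{j+1}}\le\int_\delta^\infty\frac{dt}{(t-\delta')^{j+1}}\le(\delta-\delta')^{-j},$$

which proves (20).

In the central cell, the same argument bounds the integral of $M_jf$ over the part of the trajectory where $|x(s)|>r/4$. On the ball $|x|\le r/4$ we may use (18) with $\rho=r/4+\delta-\delta'$. This bounds $|M_jf|$ there by the right side of (20). The outer part of the trajectory lasts a bounded time, so the subtracted value $(M_jf)(0,s)$ contributes no more than this. On the inner part, $M_j^0f$ vanishes at the origin, and the Schwarz lemma supplies a factor $C|x(s)|$. Its time integral is bounded by Lemma 1(b). This proves (20).

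The same use of the Schwarz lemma gives $\|\mathcal If\|_\delta\le C\|f\|_\delta$ in the central cell whenever $f(0,\theta)=0$. In a short cell this inequality holds for any $f$, since $\theta\le\kappa$.

We now argue by induction on $k$, and set $Q=(Bk/\delta)^k$. In the term $M_j^0a_{k-j}$ we choose $\delta'=\delta(k-j)/k$. Using $j!\le j^j$, we get

$$\|\mathcal IM_j^0a_{k-j}\|_\delta\le(Ck/\delta)^j(Bk/\delta)^{k-j}=(C/B)^jQ.$$

For $B\ge2C$ these terms sum to at most $2CQ/B$. The bound on the inner ball gives $|\lambda_k|\le2CQ/B$ in the same way, and we keep this stronger inequality in the induction. Since $j^j(k-j)^{k-j}\le k^k/\binom kj$,

$$\sum_{j=1}^{k-1}\|\mathcal I(\lambda_ja_{k-j})\|_\delta\le\frac{2C^2}B\,Q\sum_{j=1}^{k-1}\binom kj^{-1}\le\frac{2C^2}B\,Q .$$

In the central cell, the remaining term $\lambda_k$ of (10) has been absorbed in the $M_j^0$. In a short cell it contributes at most $2CQ/B$. For large $B$ the total is less than $Q$. ∎

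At depth $3r/4$ or more, (10) and (18) now give $|\partial_\theta a_k|\le m(x_0)(Bk)^k$, with a larger $B$. Since $a_k$ is bounded and vanishes at $\theta=0$, also $|a_k|\le\tau m(x_0)(Bk)^k$. Near the origin, the Schwarz lemma adds a factor $|x|$ to both bounds. Finally, $m\min(1,|x|)\le C(H^{1/2}+H)$, and $\tau H$ is bounded on $G$. We conclude that on $G$

$$|a_k|\le(Bk)^k\,|S|^{1/2},\qquad |\partial_\theta a_k|\le(Bk)^k\,(H^{1/2}+H). \tag{21}$$

Likewise, $|\partial_\theta\ln b|\le C(H^{1/2}+H)$.

## 6 The error of the approximation

We first truncate at the order $n=\lfloor\eta/\hbar\rfloor$, where $\eta$ is a small constant, chosen last. By (19), $\frac12\le a^{(N)}\le\frac32$ on $G$ for all $N\le n$.

Let $\chi$ be smooth, with values in $[0,1]$, equal to $1$ below $1/2$ and to $0$ above $1$, and such that $|\chi^{(j)}|\le(Cn)^j$ for $j\le2n$ [12, §1.4]. Define

$$w=e^{S/\hbar}b\,a^{(n)},\qquad u=\chi(\tau H/\varepsilon_1)\,w,\qquad \mu=\sum_{k=0}^n\hbar^k\lambda_k .$$

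Appendix A shows that $u$ solves the Bloch equation up to an exponentially small residual. Precisely, for every $M$ and all $\theta>0$, the function $\mathcal R=(\partial_\theta+\mathcal H-\mu)u$ satisfies

$$|\mathcal R(x,\theta)|\le C_M\,e^{-c/\hbar}\,m(x)\,\langle\operatorname{dist}(x,\Sigma_\theta)\rangle^{-M}. \tag{22}$$

We call a quantity *negligible* if it is $O(e^{-c/\hbar})$, and *moderate* if it is bounded by a power of $1/\hbar$, in both cases uniformly for $T\le T_0$. By (H3), the diameter of $\{\tau H\le\varepsilon_0\}$ is moderate. All Schwartz seminorms of $u$ and of $W_\theta$ are moderate, by Appendices A and B.

*Proof of Theorem 1(ii).* As $\theta\to0$, $u\to1$ boundedly. With $\Lambda(\theta)=\int_0^\theta\mu\,ds$, Duhamel's formula gives

$$u(\theta)=e^{\Lambda(\theta)}U_\theta+F(\theta),\qquad F(\theta)=\int_0^\theta e^{\Lambda(\theta)-\Lambda(s)}e^{-(\theta-s)\mathcal H}\,\mathcal R(s)\,ds. \tag{23}$$

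For $s\ge\tau/2$, (22) makes $\|\mathcal R(s)\|_2$ negligible. For $s\le\tau/2$, it makes $\|\langle x\rangle^{-l}\mathcal R(s)\|_2$ negligible for a fixed large $l$. In that case we split off a factor $e^{-\tau\mathcal H/2}$, and $\|e^{-\tau\mathcal H/2}\mathcal R(s)\|_2$ is negligible by Appendix B.

Let $\Pi$ be the orthogonal projector onto the complement of $W_g$. From (6) and (19), $\mu\le e_0+C\hbar$ at all times. Then (F2) gives $\mathcal H-\mu\ge-1$ everywhere, and $\mathcal H-\mu\ge\gamma$ on the range of $\Pi$. Hence, for some $c_1>0$,

$$\|F(\theta)\|_2\le Ce^{\theta-c_1/\hbar},\qquad \|\Pi F(\theta)\|_2\le Ce^{-c_1/\hbar}.$$

We claim that there is a number $z(\theta)$ for which $\|u-zW_\theta\|_2$ is negligible. For $\theta\le c_1/2\hbar$ this follows from the first bound, since $U_\theta$ is a multiple of $W_\theta$. For $\theta\ge c_1/2\hbar$, the quantity $\|\Pi e^{\Lambda}U_\theta\|_2\le Ce^{-\gamma\theta}\|U_1\|_2$ is negligible, and so is $\Pi u$ by the second bound. In this range $W_\theta-W_g$ is also negligible, by Appendix B. We may thus take for $z$ the coefficient of $W_g$ in $u$.

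Next we pass to stronger norms. Integration by parts and the Cauchy–Schwarz inequality give

$$\|x^\alpha\partial^\sigma f\|_2^2\le\|f\|_2\,\|\partial^\sigma(x^{2\alpha}\partial^\sigma f)\|_2 .$$

Apply this first to $W_\theta$. As $\int W_\theta=1$, it shows that $1/\|W_\theta\|_2$ is moderate, and therefore so is $z$. Apply it next to $u-zW_\theta$. It shows that every Schwartz seminorm of this difference is negligible. In particular, $z-\int u$ is negligible. Since $\int u\ge c\hbar^d$ by Lemma 1(c), we conclude that

$$W_\theta-u\Big/\!\int u\quad\text{is negligible in every Schwartz seminorm.}$$

On the part of $\mathcal D_\theta$ where $\chi\ne1$ we have $S\le-c$. So $W_\theta-W_\theta^{(n)}$ is negligible in the norm of (13).

It remains to lower the order. Put $\Theta=\hbar/\tau$, which is comparable with $\max(\hbar,k_BT)$ and hence bounded. By Lemma 1(c), $-S/\hbar\asymp H/\Theta$. Using (H1), (H3) and the inclusion $\Sigma_\theta\subset\mathcal D_\theta$, we have

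$$\int_{\mathcal D_\theta}e^{-CH/\Theta}dx\ge c\,\Theta^d,\qquad \int\langle x\rangle^l(H/\Theta)^je^{-cH/\Theta}dx\le C\,\Theta^d .$$

Therefore, for each $j,l\ge0$,

$$\big\langle\langle x\rangle^lH^j\big\rangle_N\le C\,\Theta^j,\qquad \big\langle\langle x\rangle^l|S|^j\big\rangle_N\le C\hbar^j . \tag{24}$$

For small $\eta$ and $k<n$, successive terms $(Bk\hbar)^k$ decrease at least by a factor of two. Then (21) gives

$$|a^{(n)}-a^{(N)}|\le2\,[B(N+1)\hbar]^{N+1}|S|^{1/2}.$$

With (24), this proves (13) up to an added term $Ce^{-c/\hbar}$. Now $[B(N+1)\hbar]^{N+1}\ge e^{-1/(eB\hbar)}$ for every $N$. Enlarging $B$ therefore absorbs the added term, and also ensures that the orders allowed in the theorem do not exceed $n$. ∎

## 7 Specific heat

We need to know that the amplitudes settle at large thermal time. For fixed $k$ and $|x|\le r/4$, we claim that

$$|\partial_\theta\ln b|+|\partial_\theta a_k|\le C_k\,e^{-\gamma\theta/2}|x|. \tag{25}$$

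By (5) and Lemma 1(b), $\partial_\theta S=O(e^{-2\gamma\theta}|x|^2)$ in the central cell. On smaller balls, the time derivatives of $v$ and of the coefficients of each $L_j$ are then $O(e^{-2\gamma\theta})$.

Each of the functions $f=\ln b,a_1,a_2,\dots$ solves an equation $Df=K$ with $K(0,\theta)=0$. Differentiating it gives

$$D(\partial_\theta f)=\partial_\theta K-\partial_\theta v\cdot\nabla f .$$

The right side vanishes at the origin, and so does the initial value $\partial_\theta f(x,0)=K(x,0)$. If $\partial_\theta K=O(e^{-\gamma\theta/2})$, the Schwarz lemma and Lemma 1(b) yield

$$|\partial_\theta f|\le C|x|\Big(e^{-\gamma\theta}+\int_0^\theta e^{-\gamma s/2}e^{-\gamma(\theta-s)}ds\Big)\le Ce^{-\gamma\theta/2}|x| .$$

Since $K$ involves only $S$ and the preceding functions of the list, (25) follows by induction, with the radius decreasing in finitely many steps from $r/2$ to $r/4$.

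*Proof of Theorem 2.* We measure moments with the probability density $W_\theta^{(N)}$. By (24), (25) and Lemma 1, every $L^p$ norm with $p<\infty$ is $O(\Theta)$ for $H$, and $O(\Theta e^{-\gamma\theta/2})$ for $\mathcal E_N$. As $\beta\Theta=\theta/\tau\le1+\theta$, the second assertion follows from the Cauchy–Schwarz inequality.

For $N<N'\le n$, (21) and (24) give

$$\big\|W_\theta^{(N')}/W_\theta^{(N)}-1\big\|_p\le C_N\hbar^{N+3/2},\qquad \|\mathcal E_{N'}-\mathcal E_N\|_p\le C_N\hbar^{N+2}\Theta^{1/2}\le C_N\Theta\,\hbar^{N+3/2}.$$

By Hölder's inequality, $|\mathcal C^{(N')}-\mathcal C^{(N)}|\le C_Nk_B(1+\theta)^2\hbar^{N+3/2}$. When $N'=N+1$, (25) supplies an extra factor $e^{-\gamma\theta/2}$. Passing through the order $N+1$, we obtain

$$|\mathcal C^{(n)}-\mathcal C^{(N)}|\le C_Nk_B\,\hbar^{N+3/2}\,[1+\hbar(1+\theta)^2].$$

At order $n$ we have $\mathcal E_nw=-\hbar\partial_\theta w$. By (22), this equals $\hbar(\mathcal H-\mu)u$ up to terms that are negligible in weighted $L^1$ norms. The constant $\mu$ drops out of the covariance (14). Moreover, $\int\hbar\mathcal Hu=\int Hu$, and $\int H\,\hbar\mathcal Hu$ is the integral of $u$ against the symbol of $\hat H^2$. By section 6, $\mathcal C^{(n)}=\mathcal C+O(k_B\beta^2e^{-c/\hbar})$.

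This proves the first assertion for $\theta\le A\ln(1/\hbar)$, with any fixed $A$. For larger $\theta$, and $A$ large enough, $\mathcal C^{(N)}$ and $\mathcal C$ are separately $O(k_B\hbar^{N+3/2})$, by the second assertion and by Appendix B. ∎

## 8 Normal Forms

The *caustic rule*, which [1] adopts for the Morse system, discards only the trajectories that have crossed a caustic. We show that it cannot replace the action rule in general.

For $d=1$ and $H=F(x^2/2)$, put $I=X^2/2$ and $\omega=F'(I)$. The trajectories are known explicitly [1, 2]:

$$x=X\cosh\frac{\omega\theta}2,\qquad S=(\omega\theta-\sinh\omega\theta)\,I-\theta F(I),$$

$$\det\frac{\partial x}{\partial X}=\cosh^2\frac{\omega\theta}2\left[1+I\omega'\theta\tanh\frac{\omega\theta}2\right].$$

Take $F(I)=I^3-3I^2+\frac52I$. Then $F(I)\ge I/4$, and (H1)–(H3) hold. On the circle $I=1$ we have $\omega=-1/2$ and $\omega'=0$. These trajectories never meet a caustic, yet their action $S=\sinh(\theta/2)-\theta$ becomes positive.

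At $\theta=6$, an annulus around this circle is kept by the caustic rule and has weight at least $c\,e^{3/\hbar}$. Midpoints with $I\le1/2$ have $\omega>0$ and $S\le0$, so their total weight is bounded. All other midpoints lead to centres with $H(x)\ge1/8$. The caustic rule therefore gives a mean energy of at least $1/8-o(1)$ as $\hbar\to0$, whereas the true value is $O(\hbar)$ by (13) and (24).

The action rule removes this circle before $\theta=2$, when its action is still negative.

## 9 Cubic Phase System

Consider

$$H=\tfrac12\left(P^2+q^2\right),\qquad P=p-q^2,$$

which satisfies (H1)–(H3). The operator $\hat H$ is the harmonic oscillator conjugated by $e^{i\hat q^3/3\hbar}$, and the Wigner functions of such states are known to be Airy functions [15]. With $t=\tanh(\theta/2)$ and $\sigma^2=1-4t^2P$, the oscillator kernel gives

$$\begin{aligned}W_\theta&\propto e^{-tq^2/\hbar}\int dz\,\exp\left[\frac1\hbar\Big(-\frac{z^2}{4t}-iPz+\frac{iz^3}{12}\Big)\right]\\&\propto e^{-(tq^2+P/t)/\hbar}\,\operatorname{Ai}\!\left(\frac{\sigma^2}{(4t^3\hbar)^{2/3}}\right).\end{aligned}$$

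For $\sigma>0$ we use $\operatorname{Ai}(\xi)\propto\xi^{-1/4}e^{-\zeta}(1-5/(72\zeta)+\dots)$, where $\zeta=\frac23\xi^{3/2}$. Dividing by the value at the origin, we find

$$S=-tq^2-\frac{(1-\sigma)^2(1+2\sigma)}{12t^3},\qquad b=\sigma^{-1/2},\qquad a_1=-\frac5{12}t^3\left(\sigma^{-3}-1\right).$$

These coincide with the functions of section 3, because the expansion solves the same equations with the same initial values and normalization. Near the origin,

$$a_1=-\tfrac52t^5P-\tfrac{25}2t^7P^2+O(|P|^3).$$

There is a caustic at $\sigma=0$. Up to it, $S$ is negative away from the origin and $b$ is locally integrable. For this system, then, the two selection rules differ only by exponentially small terms. Three conclusions follow.

First, the power of $\hbar$ at leading order is sharp. At fixed $\theta$, (13) with $N=1$ gives

$$\int dx\,|W_\theta-W_\theta^{(0)}|\sim\hbar\,\langle|a_1|\rangle_0\sim\frac5{2\sqrt\pi}\,t^{9/2}\,\hbar^{3/2}.$$

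Second, exponential accuracy is the best that a nonnegative approximation such as (11) can achieve. Beyond the caustic the Airy function oscillates, and at fixed $\theta$ the negative part of $W_\theta$ has integral at least $e^{-C/\hbar}$.

Third, the leading order variance, which [1] uses for the specific heat, does not vanish at zero temperature. For $\theta\ge1/\hbar$ we may set $t=1$ and $W_\theta=W_g$, up to negligible terms. Let $\Gamma$ be the symbol of $(\hat H-\hbar/2)^2$, which is $O((\hbar+|x|^2)^2)$ near the origin. Since this operator annihilates the ground state, $\int\Gamma W_g=\int\Gamma p\,W_g=0$ exactly. In the harmonic limit $\Gamma=x^4/4-\hbar x^2/2$, so Gaussian integration gives

$$\int\Gamma q^2W_g=\frac{\hbar^3}4+O(\hbar^{7/2}),\qquad \int\Gamma p^2W_g=\frac{\hbar^3}4+O(\hbar^{7/2}).$$

Now $W_\theta^{(0)}\propto W_g\,[1-\hbar a_1+O(\hbar^2|x|)]$ up to negligible terms, with $a_1=-\frac52p+\frac52q^2-\frac{25}2p^2+O(|x|^3)$. Hence $\langle\Gamma\rangle_0=\frac52\hbar^4+O(\hbar^{9/2})$ and $\langle H\rangle_0-\hbar/2=O(\hbar^{5/2})$. The specific heat computed from the variance is therefore

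$$k_B\beta^2\left[\langle\Gamma\rangle_0-(\langle H\rangle_0-\hbar/2)^2\right]=\tfrac52\,k_B\,\hbar^2\theta^2\left[1+O(\hbar^{1/2})\right].$$

At any fixed small $\hbar$, this diverges as $T\to0$. In contrast, $\mathcal C^{(0)}$ uses the same trajectories, tends to zero, and stays within $O(k_B\hbar^{3/2})$ of the exact value.

## 10 Discussion

The approximation of [1, 2], with trajectories selected by their action, is the first term of a hierarchy that determines the thermal Wigner function up to an exponentially small error, uniformly down to zero temperature. Each order is computed from initial value problems along independent real trajectories. No continuation through caustics is needed at this accuracy, since a trajectory has acquired a finite action, and hence an exponentially small weight, before it can reach one.

The results are asymptotic in $\hbar$. The constants, including the admissible $\varepsilon$, depend on the Hamiltonian and on $d$. We have not optimized them or tested the corrections numerically. Degenerate or multiple global minima are not covered, because the argument uses a spectral gap of order $\hbar$. The Morse potential is also excluded, since it is not confining and its canonical density operator has no finite trace. Bounds on local observables that are uniform in the number of degrees of freedom would require further work.

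## Appendix A Residual of the Bloch equation

**Derivatives of $u$.** Around each point of $G$, the complex ball of radius $r/4$ has depth at least $r/2$. On it, $b\,a^{(n)}$ is bounded and $|\nabla S|\le g$. For $|\alpha|\le2n$, we apply Cauchy's inequality with radius $\hbar|\alpha|/g$, which is at most $r/4$ for small $\eta$. This gives

$$|\partial^\alpha w|\le C\,(e\sqrt{2d}\,g/\hbar)^{|\alpha|}e^{S/\hbar}.$$

To differentiate $\chi(\tau H/\varepsilon_1)$ at $x$, we may replace $\chi$ by its Taylor polynomial of degree $|\alpha|$. As $\tau\nabla H$ is bounded on the ball, the resulting holomorphic function is bounded by $e^{Cn|z|}$ at $x+z$. Cauchy's inequality with radius $r|\alpha|/8n$ bounds the derivative by $(Cn)^{|\alpha|}$, which is at most $(g/\hbar)^{|\alpha|}$ for small $\eta$.

By the Leibniz rule,

$$|\partial^\alpha u|\le C\,(C_2g/\hbar)^{|\alpha|}\,e^{S/\hbar},\qquad|\alpha|\le2n, \tag{A1}$$

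where $C_2$ depends only on $d$. The same bound holds for the sum of the absolute values of the Leibniz terms. Also, $u$ is supported in $\Sigma_\theta$, where $S\le0$.

**Truncation of the product rule.** Expand $h(x,i\zeta)$ in the real variable $\zeta$ through degree $n+1$. The integral form of Taylor's remainder is $\sum_{|\alpha|=n+2}\varrho_\alpha(x,\zeta)\zeta^\alpha$. By (H2) and (H3),

$$|\partial_\zeta^\sigma\varrho_\alpha|\le C_\sigma\,C_3^{\,n}\,m(x)\,\langle\zeta\rangle^\nu ,$$

where $C_3$ depends only on $d$ and $\rho_0$. Fix an integer $l$ with $2l>\nu+2d$. In (3), each remainder term acts on $(1-\Delta)^l(\hbar\partial)^\alpha u$ through the symbol $\varrho_\alpha(x,\hbar\xi)\langle\xi\rangle^{-2l}$, up to a phase. Integration by parts in $\xi$ bounds its kernel by $C_MC_3^{\,n}m(x)\langle x-x'\rangle^{-M-2d-1}$.

There are at most $(2d)^{n+2}$ such terms, so (A1) gives

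$$\Big|\Big(\hbar\mathcal H-\sum_{j\le n+1}P_j\Big)u\Big|\le C_M\,\hbar^{-2l}\,(2dC_2C_3g)^{n}\,m(x)\,\langle\operatorname{dist}(x,\Sigma_\theta)\rangle^{-M}.$$

We choose $g$ at the outset so that $2dC_2C_3g\le1/2$. This term then satisfies (22).

**Derivatives of the cutoff.** Terms in which a derivative falls on $\chi$ are supported where $S\le-c$. For small $g$, (A1) bounds those coming from $P_j$ by $Cm\,2^{-j}e^{S/\hbar}$. The one coming from $\partial_\theta\chi$ is $O(nm\,e^{S/\hbar})$. Their sum satisfies (22).

**Truncation of the amplitude.** With $f=b\,a^{(n)}$, the remaining part of $\hbar\mathcal R$ is $\chi e^{S/\hbar}$ times

$$\Big[\partial_\theta S+\hbar\partial_\theta-\hbar\mu+\sum_{j\le n+1}\hbar^jL_j\Big]f-\sum_{j\le n+1}\ \sum_{l>n+1}\hbar^jP_{l,j}f .$$

For small $\eta$, the double sum is $O(m\,2^{-n})$ by (17). In the first part, all orders through $\hbar^{n+1}$ cancel by (5), (6) and (10). What is left consists of $O(n^2)$ terms of the forms $\hbar^{j+k}L_j(ba_k)$ and $\hbar^{1+j+k}\lambda_jba_k$, all with $j+k>n$. By (17) and (19), each is at most $Cm(C\eta)^{j+k}$. For small $\eta$ their sum is $O(m\,2^{-n})$. This completes the proof of (22).

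## Appendix B Bounds on the exact thermal state

The $L^2$ norm of a symbol is $(2\pi\hbar)^{d/2}$ times the Hilbert–Schmidt norm of its operator. Multiplication by $x_i$ and the derivative $\hbar\partial_i$ correspond to anticommutators and commutators with components of $\hat x$. The semigroup $e^{-s\mathcal H}$ multiplies an operator on both sides by $e^{-s\hat H/2\hbar}$.

By (F1), and since $\hat H>0$, it follows that $x^\alpha e^{-s\mathcal H}$ is uniformly bounded on $L^2$ for $s\ge c\hbar$. By duality, $e^{-s\mathcal H}$ is then uniformly bounded from $\langle x\rangle^lL^2$ to $L^2$, and it maps $1$ to $U_s$. This justifies (23) and the estimates that follow it.

In the same way, each Schwartz seminorm of $W_\theta$ is bounded by a power of $1/\hbar$ times a thermal average $\langle(1+\hat H)^l\rangle$. This average increases with $T$. At $T_0$ it is $O(\hbar^{-d})$, because the unnormalized trace is $O(\hbar^{-d})$ by (F1) and the partition function is bounded below by (F2).

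Finally, put $s_j=(E_j-E_0)/\hbar$. By (F1) and (F2), $\sum_je^{-s_j}=O(\hbar^{-d})$ and $s_j\ge\gamma$ for $j\ge1$. Thus, for $\theta\ge2$,

$$\sum_{j\ge1}(1+s_j^2)\,e^{-\theta s_j}\le C\hbar^{-d}e^{-\gamma\theta}.$$

This gives $\|W_\theta-W_g\|_2\le C\hbar^{-3d/2}e^{-\gamma\theta}$ and $\mathcal C\le Ck_B\hbar^{-d}\theta^2e^{-\gamma\theta}$.

## References

[1] M. Gil de Oliveira and A. M. Ozorio de Almeida, Semiclassical approximation of the Wigner function for the canonical ensemble, arXiv:2307.16613.

[2] A. M. Ozorio de Almeida, G.-L. Ingold and O. Brodier, The quantum canonical ensemble in phase space, Physica D 424, 132951 (2021); arXiv:2009.11125.

[3] E. Wigner, Phys. Rev. 40, 749 (1932); J. G. Kirkwood, Phys. Rev. 44, 31 (1933).

[4] Z. Wu, T. X. Nguyen, P. W. Claeys and A. Polkovnikov, Semiclassical ħ-expansion of stationary states in the Wigner-Weyl formalism, arXiv:2612.29744.

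[5] O. Brodier, K. Mallick and A. M. Ozorio de Almeida, Semi-classical work and quantum work identities in Weyl representation, arXiv:1912.04969.

[6] C. A. A. de Carvalho, R. M. Cavalcanti, E. S. Fraga and S. E. Jorás, Improved semiclassical density matrix: taming caustics, arXiv:quant-ph/0105076.

[7] L. Amour, L. Jager and J. Nourrigat, The Weyl symbol of Schrödinger semigroups, arXiv:1312.4337.

[8] A. Menikoff and J. Sjöstrand, On the eigenvalues of a class of hypoelliptic operators, Math. Ann. 235, 55 (1978). For a semiclassical account see R. Berman and J. Sjöstrand, arXiv:math/0511158.

[9] A. Martinez and V. Sordoni, Microlocal WKB expansions, J. Funct. Anal. 168, 380 (1999).

[10] A. Deleporte, WKB eigenmode construction for analytic Toeplitz operators, arXiv:1901.07215.

[11] J. Sjöstrand, Singularités analytiques microlocales, Astérisque 95 (1982).

[12] L. Hörmander, *The Analysis of Linear Partial Differential Operators I* (Springer, 1983).

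[13] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999).

[14] J. Sjöstrand, Semi-excited states in nondegenerate potential wells, Asymptotic Anal. 6, 29 (1992).

[15] D. W. Moore and R. Filip, Nonlinear phase gates as Airy transforms of the Wigner function, arXiv:2504.04851.
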